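\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bM}{\mathbf M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ga}{\alpha}
\newcommand{\gd}{\delta}
\newcommand{\gep}{\varepsilon}
\newcommand{\gs}{\sigma}
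\newcommand{\gp}{\varphi}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dirac}{\bm\delta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Periodic solutions with singular and unbounded drift]{Stable periodic solutions and analytic isochrons for nonlinear Fokker-Planck equations with singular and unbounded drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the nonlinear Fokker-Planck equation of a population of units with intrinsic drift $\gd F$, linear mean-field coupling and nondegenerate noise. Lu\c con and Poquet showed that, for small $\gd$, a stable limit cycle of the Gaussian average of $F$ produces a stable periodic solution with a $C^2$ isochron map, provided $F$ and all its derivatives are bounded. We remove both the smoothness and the boundedness of $F$. It may be discontinuous, have $L^p$ singularities with $p>d$, and grow almost as fast as the inverse of the Gaussian density, subject to a Lyapunov condition. The periodic solution and the isochron map are nevertheless analytic, and the stability estimates are uniform in $\gd$. The basin of attraction is open for the Wasserstein topology and, as $\gd\to0$, captures every law whose mean is attracted by the averaged cycle. Two counterexamples show that it is not enough for the Gaussian average to exist, and that the result is false for polynomial drifts with degenerate noise.
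\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
This paper deals with time-periodic solutions of the equation
\begin{equation}\label{eq:PDE}
\partial_tu_t=\nabla\cdot(\gs\gs^{\mathsf T}\nabla u_t)+\nabla\cdot\big(K(x-m_t)u_t\big)-\gd\nabla\cdot(Fu_t),\qquad m_t=\int_{\bbR^d}x\,u_t(\mathrm dx).
\end{equation}
Here $d\ge2$, $\gs$ is an invertible real matrix, $K$ is a real matrix whose eigenvalues have positive real parts, $F:\bbR^d\to\bbR^d$ is a Borel function and $\gd>0$ is small. We understand \eqref{eq:PDE} as the equation for the law $u_t$ of the McKean-Vlasov process
\begin{equation}\label{eq:McKean}
\mathrm dX_t=\gd F(X_t)\dd t-K\big(X_t-\bbE[X_t]\big)\dd t+\sqrt2\,\gs\dd B_t .
\end{equation}
Solutions of stochastic equations are weak solutions with $\int_0^t|F(X_s)|^2\dd s<\infty$ almost surely, and in \eqref{eq:McKean} the mean is required to be locally bounded. The process \eqref{eq:McKean} describes one unit in an infinite population, so that a periodic law is a collective rhythm. Such a rhythm may be present even if an isolated unit is at rest.

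\subsubsection{Earlier results}
Scheutzow \cite{Sch} constructed a periodic law for a mean-field Brusselator, without proving its stability. Lu\c con and Poquet studied \eqref{eq:PDE} for small $\gd$ in three papers. In \cite{LP20} they obtain a locally attracting invariant manifold, with $C^1$ reduced dynamics, for twice differentiable, dissipative, one-sided Lipschitz fields $F$. In \cite{LP21} they obtain a stable cycle for the kinetic FitzHugh-Nagumo model, in which $K$ and $\gs$ are both singular.

Our starting point is the third paper \cite{LP}. Its Theorems~1.4 and~1.6 give a periodic solution, a Floquet decomposition and a $C^2$ isochron map near the orbit, which are the tools needed in \cite{LPb} to describe the dephasing of finite populations. They require $K$ and $\gs$ to be diagonal and positive, and $F$ to be bounded together with all its derivatives. As stressed in \cite{LP}, this excludes the FitzHugh-Nagumo and Brusselator models themselves.

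For equilibria of McKean-Vlasov equations, stability in weighted total variation or Wasserstein distance is studied in \cite{BRS,Cor}, and with singular coefficients in \cite{HWX}. We do not know of a corresponding result for the cycles of \eqref{eq:PDE} with irregular $F$.

\subsubsection{Aim of the paper}
We show that no derivative of $F$ is needed, that $F$ need not be bounded, and that the isochron map is analytic all the same. The reason is that the nonlinearity enters \eqref{eq:McKean} only through the drift $Km_t$, which is constant in space. By Girsanov's formula the law of the process is then an entire function of the path $m$, however rough $F$ may be. We therefore work with complex paths, and Cauchy's inequalities supply the estimates on derivatives.

The other ingredients are classical: a Harris-type contraction \cite{HM}, the reduction to an equation with memory for the mean (see \cite{Cor} for Volterra equations near equilibria), and the Lyapunov-Perron method. The analyticity of the orbit is in the spirit of Nussbaum's theorem for delay equations \cite{Nus}. For isochrons in finite dimension see \cite{Guc}.

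\subsection{Slow fast viewpoint, hypotheses and examples}
Let $\rho$ be the centered Gaussian density with covariance $\Sigma=2\int_0^\infty e^{-Kt}\gs\gs^{\mathsf T}e^{-K^{\mathsf T}t}\dd t$, and let $\rho_z(x)=\rho(x-z)$ for $z\in\bbC^d$. When $\gd=0$ the mean is conserved and $u_t$ relaxes to $\rho_{m_0}$. For small $\gd$ one expects, following \cite{LP20,LP}, that $u_t$ is close to $\rho_{z(\gd t)}$, where
\begin{equation}\label{eq:ODE}
z'=\bar F(z),\qquad \bar F(z)=\int_{\bbR^d}F(x)\rho_z(x)\dd x .
\end{equation}
Our hypotheses are the following, with $Q_k=k+[0,1)^d$.
\begin{itemize}
\item[(H1)] $F\in L^p_{\rm loc}$ for some $p>d$.
\item[(H2)] There are $\gd_*,c_*>0$ and $V\in C^2(\bbR^d)$ such that $V(x)\ge1+|x|$, $|\nabla V|+|D^2V|=o(V)$ at infinity, and
\[
(\gd F(x)-Kx)\cdot\nabla V(x)\le-c_*V(x)
\]
for all $\gd\in[0,\gd_*]$ and all $x$ outside some ball.
\item[(H3)] $\sum_{k\in\bbZ^d}\|F\|_{L^2(Q_k)}\,\rho_z(k)<\infty$ for every $z\in\bbR^d$.
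\item[(H4)] Equation \eqref{eq:ODE} has a nonconstant periodic solution $\ga$, of minimal period $T_\ga$, with $d-1$ Floquet multipliers of modulus less than $1$. We write $e^{-\lambda_\ga T_\ga}$ for the largest of these moduli.
\end{itemize}
Hypothesis (H4) is that of \cite{LP}. Hypothesis (H3) is equivalent to
\begin{equation}\label{eq:H3}
\sum_k\|F\|_{L^2(Q_k)}\,\rho(k)e^{C|k|}<\infty\quad\text{for all }C>0,
\end{equation}
and makes $\bar F$ an entire function. With $L^1(Q_k)$ in place of $L^2(Q_k)$ it would say exactly that $\bar F$ is defined everywhere. Under (H1), it holds if $|F|\le C\rho^{-\theta}$ outside a ball for some $\theta<1$. For $\theta=1$ the field $\bar F$ need not exist.

Hypothesis (H2) holds if some positive definite matrix $Q$ satisfies
\[
Qx\cdot Kx\ge c|x|^2\quad\text{and}\quad Qx\cdot F(x)\le C|x|^2\qquad\text{for large }|x|.
\]
One may then take $V=C(1+x\cdot Qx)^{k/2}$ with any $k\ge1$. Thus (H1)--(H3) hold for every Borel field of linear growth. When $K$ is diagonal they also hold, with $Q=I$, for the FitzHugh-Nagumo field $(x-\frac{x^3}3-y,\frac1c(x+a-by))$ and for the van der Pol field $(y,-x+a(1-x^2)y)$, $a>0$. They hold for the Brusselator field $(a-(b+1)x+x^2y,\,bx-x^2y)$ on $\bbR^2$, with the quadratic form $(x+y)^2+Ny^2$ and $N$ large. The last two fields are not one-sided Lipschitz, so they are covered by neither \cite{LP20} nor \cite{LP}.

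\subsection{Weighted total variation norms}
Let $\bM$ be the Banach space of complex measures on $\bbR^d$ with finite norm
\[
\|\mu\|=\int V\dd|\mu| ,
\]
and let $\bM_0$ and $\bM_1$ be its subsets of total mass $0$ and $1$. We write $\langle f,\mu\rangle=\int f\dd\mu$, so that $\langle x,\mu\rangle$ is the mean. A map between complex Banach or affine spaces is holomorphic if it is complex Fr\'echet differentiable. Since (H2) implies $V\le Ce^{|x|}$, the map $z\mapsto\rho_z$ is holomorphic from $\bbC^d$ to $\bM_1$. We often use the following consequence of Cauchy's inequalities: a locally bounded map into a space of functions of $t$ with a supremum norm is holomorphic as soon as it is holomorphic for each $t$.

The set $\cP_V$ of probability measures in $\bM$ carries a second, weaker topology: $\mu_n\to\mu$ in $\cP_V$ if $\mu_n\to\mu$ weakly and $\langle V,\mu_n\rangle\to\langle V,\mu\rangle$. When $V$ is comparable to $1+|x|^k$, this is the Wasserstein space of order $k$.

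For a bounded real path $m$, let $P^m_{s,t}=P^{\gd,m}_{s,t}$ map the law at time $s$ to the law at time $t$ for the equation
\begin{equation}\label{eq:lin}
\mathrm dX_t=\gd F(X_t)\dd t-K(X_t-m_t)\dd t+\sqrt2\,\gs\dd B_t .
\end{equation}
Let $\cD(R,\gep)$ be the set of Borel paths $m:\bbR\to\bbC^d$ with $\sup|\Re m|<R$ and $\sup|\Im m|<\gep$, endowed with the supremum norm.

\begin{proposition}\label{prop:lin}
Assume (H1), (H2) and $\gd\in[0,\gd_*]$. Then \eqref{eq:lin} has a unique solution in law, and the following holds.
\begin{enumerate}
\item The map $m\mapsto P^m_{s,t}$ extends to an entire map from $L^2((s,t);\bbC^d)$ to the bounded operators on $\bM$. It is bounded and Lipschitz on each ball centered at $0$, uniformly in $s,t,\gd$. These operators preserve mass and satisfy $P^m_{t,t'}P^m_{s,t}=P^m_{s,t'}$, and $t\mapsto\langle x,P^m_{s,t}\mu\rangle$ is continuous.
\item If $\cK\subset\cP_V$ is compact and $R,T>0$, then $\|P^{\gd,m}_{0,t}\mu-P^{0,m}_{0,t}\mu\|\to0$ as $\gd\to0$, uniformly in $\mu\in\cK$, $t\le T$ and real $m$ with $|m|\le R$.
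\item For $t>0$ and $m$ real and bounded, $P^m_{0,t}$ is continuous from $\cP_V$ to $\bM$.
\item For every $R$ there are $\gep,\gd_1,c,C>0$ such that, for $\gd\le\gd_1$ and $m\in\cD(R,\gep)$,
\begin{equation}\label{eq:contract}
\|P^m_{s,t}\nu\|\le Ce^{-c(t-s)}\|\nu\|,\qquad\nu\in\bM_0,\ s\le t .
\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Main results}
For $\mu\in\bM_1$ we call $u_t=P^m_{0,t}\mu$ a solution of \eqref{eq:PDE} if $m\in L^2_{\rm loc}$ satisfies
\begin{equation}\label{eq:mean}
m_t=\langle x,P^m_{0,t}\mu\rangle .
\end{equation}

\begin{theorem}\label{th:flow}
Assume (H1), (H2) and $\gd\le\gd_*$. Every $\mu\in\bM_1$ generates a unique maximal solution $T^t\mu$, which continues as long as $\int_0^t|m_s|^2\dd s$ stays bounded. For $\mu\in\cP_V$ it is the law of the unique solution of \eqref{eq:McKean}. For $t>0$, the domain of $T^t$ is open in $\bM_1$ and $T^t$ is holomorphic. The trace of this domain on $\cP_V$ is open in $\cP_V$, and $T^t$ is continuous from it to $\bM$.
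\end{theorem}

The next three theorems assume (H1)--(H4). We parametrize the cycle by the slow phase, and set $\bbS_h=\{\gp\in\bbC:|\Im\gp|<h\}$.

\begin{theorem}\label{th:Gamma}
There are $\gd_0,h,C>0$ such that for $\gd\in(0,\gd_0)$ there exist $\omega_\gd>0$ and a holomorphic $T_\ga$-periodic map $\Gamma^\gd:\bbS_h\to\bM_1$ with
\[
T^t\Gamma^\gd(\gp)=\Gamma^\gd(\gp+\gd\omega_\gd t),\qquad \gp\in\bbS_h,\ t\ge0 .
\]
For real $\gp$ this solution consists of probability densities and has minimal period $T_\ga/(\gd\omega_\gd)$. Its mean $\gamma^\gd(\gp)=\langle x,\Gamma^\gd(\gp)\rangle$ satisfies
\[
\sup_{\gp\in\bbS_h}\|\Gamma^\gd(\gp)-\rho_{\gamma^\gd(\gp)}\|\le C\gd,\qquad
|\omega_\gd-1|+\sup_{\bbS_h}|\gamma^\gd-\ga|\underset{\gd\to0}{\longrightarrow}0 .
\]
If $|F|/V$ is bounded, the last quantity is $O(\gd)$.
\end{theorem}

Let $\cM^\gd=\Gamma^\gd(\bbR)$. Distances to $\cM^\gd$ are taken in $\bM$.

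\begin{theorem}\label{th:Theta}
Fix $\lambda\in(0,\lambda_\ga)$. There are $r,C>0$, independent of $\gd$, such that the following holds for all small $\gd$, with $\cW^\gd=\{\mu\in\bM_1:\operatorname{dist}(\mu,\cM^\gd)<r\}$.
\begin{enumerate}
\item Solutions starting in $\cW^\gd$ are global. There is a holomorphic map $\Theta^\gd:\cW^\gd\to\bbS_h/T_\ga\bbZ$, real on real measures, such that
\begin{equation}\label{eq:stab}
\big\|T^t\mu-\Gamma^\gd\big(\Theta^\gd(\mu)+\gd\omega_\gd t\big)\big\|\le Ce^{-\gd\lambda t}\operatorname{dist}(\mu,\cM^\gd).
\end{equation}
We have $\Theta^\gd(T^t\mu)=\Theta^\gd(\mu)+\gd\omega_\gd t$ whenever both sides are defined, and $\|D^n\Theta^\gd(\mu)\|\le C^nn!$ for all $n\ge1$ and $\mu\in\cW^\gd$.
\item For $\gp\in\bbR$ define on $\bM_0$ the operators $\Phi_{\gp,t}=DT^t(\Gamma^\gd(\gp))$,
\[
\Pi^c_\gp\nu=D\Theta^\gd(\Gamma^\gd(\gp))[\nu]\;\partial_\gp\Gamma^\gd(\gp),\qquad\Pi^s_\gp=I-\Pi^c_\gp .
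\]
Then $\Pi^c_\gp$ is a projection, analytic in $\gp$, with $\Pi^c_{\gp+\gd\omega_\gd t}\Phi_{\gp,t}=\Phi_{\gp,t}\Pi^c_\gp$, and
\[
C^{-1}\|\Pi^c_\gp\nu\|\le\|\Phi_{\gp,t}\Pi^c_\gp\nu\|\le C\|\Pi^c_\gp\nu\|,\qquad
\|\Phi_{\gp,t}\Pi^s_\gp\nu\|\le Ce^{-\gd\lambda t}\|\Pi^s_\gp\nu\| .
\]
\end{enumerate}
\end{theorem}

Let $\cB^\gd$ be the set of $\mu\in\cP_V$ whose solution is global and satisfies $\operatorname{dist}(T^t\mu,\cM^\gd)\to0$. Let $\cB^0\subset\bbR^d$ be the basin of attraction of $\ga$ for \eqref{eq:ODE}, and $\Theta^0:\cB^0\to\bbR/T_\ga\bbZ$ its isochron map.

\begin{theorem}\label{th:basin}
For small $\gd$ the basin $\cB^\gd$ is open in $\cP_V$. The map $\Theta^\gd$ extends holomorphically to an open subset of $\bM_1$ containing $\cB^\gd$, and is continuous on $\cB^\gd$ for the topology of $\cP_V$. For each $\mu\in\cB^\gd$ the left side of \eqref{eq:stab} is $O(e^{-\gd\lambda t})$.

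If $\cK\subset\cP_V$ is compact and all its elements have their mean in $\cB^0$, then $\cK\subset\cB^\gd$ for small $\gd$, and $\Theta^\gd(\mu)\to\Theta^0(\langle x,\mu\rangle)$ uniformly on $\cK$ as $\gd\to0$.
\end{theorem}

In the examples above, therefore, any initial law with a finite first moment and with mean in $\cB^0$ is attracted by the cycle once $\gd$ is small. Dirac masses and empirical measures are allowed.

\begin{rem}
Under the hypotheses of \cite{LP}, the orbit $\cM^\gd$ is the one found there, since both attract the laws $\rho_{\ga(\gp)}$, $\gp\in\bbR$. The phase used in \cite{LP} is $\Theta^\gd/(\gd\omega_\gd)$, up to an additive constant. The estimates of \cite{LP} are in negative Sobolev norms and include a smoothing effect in that scale, which relies on the smoothness of $F$ and which we do not claim.
\end{rem}

One might hope that the theorems hold for every noise and every confining, locally bounded $F$ whose average exists and satisfies (H4). This fails on both counts.

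\begin{theorem}\label{th:counter}
Let $K=I$ and $V=2+|x|^2$.
\begin{enumerate}
\item For $d=3$ and $\gs=I$ there are a locally bounded $F$ and a sequence $\gd_j\to0$ with the following properties. The field $F$ satisfies (H2), $\sup_k\|F\|_{L^q(Q_k)}<\infty$ for every $q\in[1,2)$, and (H4) with $|\ga|\le3/2$. For $\gd=\gd_j$, equation \eqref{eq:McKean} has no periodic solution in $\cP_V$ whose mean is bounded by $2$.
\item For $d=5$ and $\gs=\operatorname{diag}(1,1,1,0,0)$ there is a polynomial $F$ with the following properties. It satisfies (H2), and its average against the degenerate Gaussian law $\rho$ satisfies (H4), with $\ga$ the unit circle of the first two coordinates. Let $\gd>0$ and consider any periodic solution in $\cP_V$ for which the mean of the first two coordinates is not constant. Then every neighborhood of its orbit in $\cP_V$ contains the initial law of a global solution that does not converge weakly to this orbit.
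\end{enumerate}
\end{theorem}

Thus the exponent $2$ in (H3) cannot be lowered. Moreover, the two restrictions pointed out in \cite{LP}, bounded drift and nondegenerate noise, cannot be lifted together without a further assumption. As for (H1), stochastic equations with drift in $L^p$, $p<d$, may have no solution \cite{BFGM}. We leave open the endpoint $p=d$, and the case of a degenerate $\gs$ for which $\Sigma$ is invertible.

\subsection{A closed equation for the mean}
The following proposition replaces the theory of approximately invariant manifolds used in \cite{LP}. For a bounded path $m$ on $\bbR$ set
\[
a[m]_t=\int_{-\infty}^tKe^{-K(t-s)}m_s\dd s,\qquad
\cR[m]_t=\int_{-\infty}^te^{-K(t-s)}\bar F(a[m]_s)\dd s .
\]
For $\gd=0$, the Gaussians $\rho_{a[m]_t}$ are carried into one another by $P^m_{s,t}$.

Given $\kappa>0$, let $|m|_t^\kappa=\sup_{s\le t}e^{-\kappa(t-s)}|m_s|$. Consider a map $\Psi$ from $\cD(R,\gep)$ to the bounded continuous functions on $\bbR$ with values in $\bbC^d$ or $\bM$. We say that $\Psi$ has \emph{size} $N$ if it is holomorphic, commutes with time shifts, and satisfies
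\[
\|\Psi[m]_t\|\le N,\qquad\|\Psi[m]_t-\Psi[m']_t\|\le N|m-m'|^\kappa_t .
\]

\begin{proposition}\label{prop:red}
Assume (H1)--(H3) and let $R\ge1$. There are $\gep,\kappa,C>0$ and a function $\eta(\gd)\ge\gd$, tending to $0$ with $\gd$, such that the following holds on $\cD(R,\gep)$ for small $\gd>0$.
\begin{enumerate}
\item The estimate \eqref{eq:contract} holds with $c=\kappa$, and $\cR$ has size $C$.
\item The limit $U[m]_t=\lim_{n\to\infty}P^m_{t-n,t}\rho_{a[m]_{t-n}}$ exists in $\bM_1$, and $P^m_{s,t}U[m]_s=U[m]_t$. The map $U$ has size $C$, and $m\mapsto U[m]-\rho_{a[m]}$ has size $C\gd$.
\item $\langle x,U[m]\rangle=a[m]+\gd\cR[m]+\gd\cE[m]$, where $\cE$ has size $\eta(\gd)$.
\end{enumerate}
If $|F|/V$ is bounded, one can take $\eta(\gd)=C\gd$.
\end{proposition}

The difficulty is that $\gd F$ is not a small perturbation in any operator norm, because it is large far from the origin. It is small only on Gaussian initial data, and we use nothing more.

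\subsection{Structure of the paper}
Section~\ref{sec:flow} contains the proof of Theorem~\ref{th:flow} and Section~\ref{sec:red} that of Proposition~\ref{prop:red}. The cycle is constructed in Section~\ref{sec:Gamma} and its isochron map in Section~\ref{sec:Theta}. Section~\ref{sec:basin} treats the basin and Section~\ref{sec:counter} the counterexamples. Proposition~\ref{prop:lin} is proved in Appendix~\ref{app}, which is independent of the rest. Except in Section~\ref{sec:counter}, constants $c,C$ never depend on $\gd$.

\section{Proof of Theorem~\ref{th:flow}}\label{sec:flow}

\begin{proof}[Proof of Theorem~\ref{th:flow}]
Let $\Psi(m,\mu)_t=\langle x,P^m_{0,t}\mu\rangle$. By Proposition~\ref{prop:lin}(1), $\Psi$ is holomorphic from $L^2(0,T)\times\bM$ to $C([0,T])$. For $m,m'$ in a ball of $L^2$,
\begin{equation}\label{eq:Volterra}
|\Psi(m,\mu)_t|\le C\|\mu\|,\qquad|\Psi(m,\mu)_t-\Psi(m',\mu)_t|\le C\|\mu\|\,\|m-m'\|_{L^2(0,t)} .
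\end{equation}
So $\Psi(\cdot,\mu)$ is a contraction of the unit ball of $L^2(0,T)$ if $T\|\mu\|^2$ is small, and Gr\"onwall's lemma gives uniqueness on any interval. A bound on $m$ in $L^2$ bounds $\|P^m_{0,t}\mu\|$, which gives the continuation criterion. The mean $m$ is continuous. If $\mu\in\cP_V$ it is real, and \eqref{eq:mean} says exactly that the solution of \eqref{eq:lin} solves \eqref{eq:McKean}.

Suppose that the solution from $\mu$ exists on $[0,t]$. By \eqref{eq:Volterra}, $D_m\Psi$ is a strict contraction for the equivalent norm $(\int_0^te^{-As}|\cdot|^2\dd s)^{1/2}$ when $A$ is large. By the implicit function theorem, $m$ and hence $T^t\mu$ are defined and holomorphic near $\mu$.

Finally let $\mu_n\to\mu$ in $\cP_V$, and let $m^n$ be the mean of the solution from $\mu_n$. As long as $\|m^n-m\|_{L^2(0,s)}\le1$,
\[
|m^n_s-m_s|\le\|T^s\mu_n-T^s\mu\|\le C\|m^n-m\|_{L^2(0,s)}+\|P^m_{0,s}(\mu_n-\mu)\| .
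\]
The last term is bounded, and tends to $0$ for each $s>0$ by Proposition~\ref{prop:lin}(3). By Gr\"onwall's lemma, $m^n$ exists on $[0,t]$ for large $n$ and converges to $m$ in $L^2$. Hence $T^t\mu_n\to T^t\mu$ in $\bM$.
\end{proof}

\section{Proof of Proposition~\ref{prop:red}}\label{sec:red}

We begin with the first order expansion on Gaussian data.

\begin{lemma}\label{lem:gauss}
Fix $n,R>0$. Uniformly over complex paths $m$ and solutions $a$ of $\dot a=K(m-a)$ on $[0,n]$ with $|m|,|a|\le R$,
\begin{equation}\label{eq:gauss1}
\|P^m_{0,n}\rho_{a_0}-\rho_{a_n}\|\le C\gd .
\end{equation}
Uniformly over those $m,a$ that are real, as $\gd\to0$,
\begin{equation}\label{eq:gauss2}
\langle x,P^m_{0,n}\rho_{a_0}\rangle=a_n+\gd\int_0^ne^{-K(n-s)}\bar F(a_s)\dd s+o(\gd).
\end{equation}
\end{lemma}

\begin{proof}
In the first two steps $m$ and $a$ are real. Under $\bbP$, let $X$ solve \eqref{eq:lin} with $\gd=0$ and $X_0\sim\rho_{a_0}$. Then $X-a$ is a stationary Ornstein-Uhlenbeck process with marginal $\rho$. Let $G=(\sqrt2\gs)^{-1}F$ and
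\[
N_t=\int_0^tG(X_s)\cdot\mathrm dB_s,\qquad Z_t=e^{\gd N_t-\gd^2\langle N\rangle_t/2},
\]
\[
N^*=\sup_{t\le n}|N_t|+\langle N\rangle_n^{1/2},\qquad V^*=\sup_{t\le n}V(X_t).
\]
By Lemma~\ref{lem:SDE}, $X$ solves \eqref{eq:lin} with parameter $\gd$ under $Z_n\bbP$.

\medskip\noindent
{\bf Step 1:} the variables $V^*N^*$ are uniformly integrable as $m$ and $a$ vary.

Let $\xi=\sup_{t\le n}|\Sigma^{-1/2}(X_t-a_t)|$. This is the supremum of a centered Gaussian process of variance $1$, so the Borell-TIS inequality \cite[Theorem~2.1.1]{AT} gives $\bbP(\xi>\bbE\xi+v)\le e^{-v^2/2}$ for $v>0$. Since $V^*\le Ce^{C\xi}$, all moments of $V^*$ are bounded.

Define $N^k$ and $N^{k,*}$ as $N$ and $N^*$, with $G\ind_{Q_k}$ in place of $G$. Then $N=\sum_kN^k$, the sum being almost surely finite, and $N^*\le\sum_kN^{k,*}$. By Doob's inequality,
\[
\bbE[(N^{k,*})^2]\le C\int_0^n\!\int_{Q_k}|F|^2\rho_{a_s}\dd x\dd s\le C\|F\|^2_{L^2(Q_k)}\rho(k)e^{C|k|}.
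\]
Moreover $N^{k,*}$ vanishes unless $X$ visits $Q_k$, which forces $\xi\ge|\Sigma^{-1/2}k|-C$. Hence
\[
\bbE[(V^*)^2;N^{k,*}>0]\le C\rho(k)e^{C|k|}.
\]
By the Cauchy-Schwarz inequality, $\bbE[V^*N^{k,*}]\le C\|F\|_{L^2(Q_k)}\rho(k)e^{C|k|}$, which is summable by \eqref{eq:H3}. Each $V^*N^{k,*}$ is bounded in $L^{3/2}$, so the claim follows.

\medskip\noindent
{\bf Step 2:} we show that
\begin{equation}\label{eq:Zexp}
\bbE\big[V(X_n)|Z_n-1-\gd N_n|\big]\le C\gd\,\bbE\big[V^*N^*\min(1,\gd N^*)\big]=o(\gd).
\end{equation}
Let $\tau$ be the first time at which $\gd|N|$ or $\gd\langle N\rangle^{1/2}$ reaches $1$. On $\{\tau>n\}$ we have $\gd N^*\le2$ and $|Z_n-1-\gd N_n|\le C(\gd N^*)^2$. On $\{\tau\le n\}$ we have $\gd N^*\ge1$, so $1+\gd|N_n|\le2\gd N^*$, and also $Z_\tau\le e$. Applying \eqref{eq:moment} under $Z_n\bbP$, we get
\[
\bbE[V(X_n)Z_n;\tau\le n]\le C\,\bbE[V(X_\tau)Z_\tau;\tau\le n]\le Ce\,\bbE[V^*;\gd N^*\ge1].
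\]
This proves the inequality in \eqref{eq:Zexp}, and Step~1 gives the uniform $o(\gd)$.

By It\^o's isometry, $\bbE[X_nN^k_n]=\int_0^ne^{-K(n-s)}\int_{Q_k}F\rho_{a_s}\dd x\dd s$. Step~1 allows us to sum over $k$, and \eqref{eq:gauss2} follows from \eqref{eq:Zexp}.

\medskip\noindent
{\bf Step 3:} let $m,a$ be complex, and use the above notation for $\Re m,\Re a$. Under $Z_n\bbP$ the driving Brownian motion is $B-\gd\int_0^\cdot G(X_s)\dd s$. Formula \eqref{eq:CM} therefore gives
\[
\langle f,P^m_{0,n}\rho_{a_0}\rangle=\bbE\Big[f(X_n)\,\frac{\rho_{a_0}(X_0)}{\rho_{\Re a_0}(X_0)}\,\cZ^{i\Im m}\,Z_ne^{-i\gd\theta}\Big],\qquad\theta=\int_0^nJ\Im m_s\cdot G(X_s)\dd s,
\]
where $\cZ^{i\Im m}$ is built on $B$. The ratio of densities and $\cZ^{i\Im m}$ are bounded and do not depend on $\gd$, and $|\theta|\le CN^*$. For $\gd=0$ the left side equals $\langle f,\rho_{a_n}\rangle$, for real data and hence for complex data by analytic continuation. So the left side of \eqref{eq:gauss1} is at most $C\,\bbE[V(X_n)(|Z_n-1|+\gd N^*)]\le C\gd$.
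\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:red}]
Choose $\gep\le1$ and $c>0$ such that \eqref{eq:contract} holds on $\cD(8R,8\gep)$ and $|e^{-Kt}|\le Ce^{-ct}$. Set $\kappa=c/2$. Then $a$, $\cR$ and $m\mapsto\rho_{a[m]}$ have size $C$, which gives (1).

Let $R'\ge1$ be a strict upper bound for $|a[m]|$ on $\cD(R,\gep)$. Let $\Omega_n$ be the set of pairs $(m,z)$, where $m$ is the restriction to $[-n,0]$ of a path in $\cD(R,\gep)$, $z\in\bbC^d$ and $|z|<R'$. For $(m,z)$ in the dilate $8\Omega_n$, solve $\dot a=K(m-a)$ with $a_{-n}=z$. This solution is bounded independently of $n$. Define the holomorphic functions
\[
v_n=P^m_{-n+1,0}\big(P^m_{-n,-n+1}\rho_{z}-\rho_{a_{-n+1}}\big),\qquad
E_n=\frac{\langle x,v_n\rangle}\gd-\int_{-n}^{-n+1}e^{Ks}\bar F(a_s)\dd s .
\]
By \eqref{eq:gauss1} on a unit interval and \eqref{eq:contract},
\begin{equation}\label{eq:vn}
\|v_n\|\le C\gd e^{-cn},\qquad|E_n|\le Ce^{-cn}\qquad\text{on }8\Omega_n ,
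\end{equation}
with $C$ independent of $n$. Also $v_n=P^m_{-n,0}\rho_{a_{-n}}-P^m_{-n+1,0}\rho_{a_{-n+1}}$. So \eqref{eq:gauss2} shows that, for fixed $n$, $E_n\to0$ as $\gd\to0$, uniformly on the real points of $8\Omega_n$.

It follows that $\eta_n(\gd):=\sup_{2\Omega_n}|E_n|\to0$. Indeed, take $\gd_j\to0$ and $w_j\in2\Omega_n$. For $|\zeta|<2$ the point $\Re w_j+\zeta\Im w_j$ lies in $8\Omega_n$. The functions $\zeta\mapsto E_n(\Re w_j+\zeta\Im w_j)$, taken at $\gd=\gd_j$, are holomorphic and uniformly bounded on this disc, and tend to $0$ on $(-2,2)$. By Vitali's theorem they tend to $0$ at $\zeta=i$.

By Cauchy's inequalities, $v_n$ and $E_n$ are Lipschitz on the convex set $\Omega_n$, with constants $C\gd e^{-cn}$ and $C\eta_n(\gd)$. Now take $z=a[m]_{-n}$. Then
\[
U[m]_0-\rho_{a[m]_0}=\sum_{n\ge1}v_n,\qquad\cE[m]_0=\sum_{n\ge1}E_n,
\]
and for two paths $m,m'$,
\[
\sup_{[-n,0]}|m-m'|+|a[m]_{-n}-a[m']_{-n}|\le Ce^{\kappa n}|m-m'|^\kappa_0 .
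\]
This gives the size estimates at $t=0$, and at all times by shifting, with $\eta(\gd)=\gd+C\sum_ne^{\kappa n}\eta_n(\gd)$. This tends to $0$ by \eqref{eq:vn} and dominated convergence. The terms of the series are continuous in $t$ because translations are continuous in $L^2_{\rm loc}$. By \eqref{eq:contract}, $P^m_{s,t}\mu_s\to U[m]_t$ as $s\to-\infty$ for any bounded family $\mu_s\in\bM_1$. Hence $P^m_{s,t}U[m]_s=U[m]_t$.

Suppose finally that $|F|/V$ is bounded. For real $m$, taking expectations in \eqref{eq:lin} gives
\[
\cE[m]_t=\int_{-\infty}^te^{-K(t-s)}\big\langle F,U[m]_s-\rho_{a[m]_s}\big\rangle\dd s .
\]
This extends to $\cD(R,\gep)$ by analytic continuation, so $\cE$ has size $C\gd$ by (2).
\end{proof}

We shall use the proposition through the system
\begin{equation}\label{eq:NF}
\left\{
\begin{aligned}
\dot y&=\gd\bar F\big(y-\gd\cR[m]\big)+\gd K\cE[m]+Ke,\\
m&=y+\gd\cE[m]+e .
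\end{aligned}
\right.
\end{equation}

\begin{lemma}\label{lem:NF}
Let $m\in\cD(R,\gep)$ and $y[m]=a[m]+\gd\cR[m]$, with $\gd$ small.
\begin{enumerate}
\item Let $\mu\in\bM_1$ and $e_t=\langle x,P^m_{0,t}(\mu-U[m]_0)\rangle$. Then $m$ solves \eqref{eq:mean} on $[0,t_1]$ if and only if \eqref{eq:NF} holds there for some $y$ with $y_0=y[m]_0$. In that case $y=y[m]$.
\item If \eqref{eq:NF} holds on $\bbR$ with $e=0$ and $|y|\le2R$, then $y=y[m]$, and $U[m]$ is a solution of \eqref{eq:PDE} with mean $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\langle x,P^m_{0,t}\mu\rangle=y[m]_t+\gd\cE[m]_t+e_t$. So \eqref{eq:mean} is the second line of \eqref{eq:NF} with $y=y[m]$. Given the second line, the first one is equivalent to
\[
\dot y=K(m-y)+\gd\bar F(y-\gd\cR[m]).
\]
The function $y[m]$ always solves this differential equation, so (1) follows from uniqueness. In (2), $w=y-y[m]$ is bounded and satisfies $|\dot w+Kw|\le C\gd|w|$ on $\bbR$. Thus $\sup|w|\le C\gd\sup|w|$ and $w=0$.
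\end{proof}

\section{Proof of Theorem~\ref{th:Gamma}}\label{sec:Gamma}

\begin{proof}[Proof of Theorem~\ref{th:Gamma}]
Apply Proposition~\ref{prop:red} with $R=\sup_\bbR|\ga|+3$, and write $\eta=\eta(\gd)$. As $\bar F$ is entire, we can choose $h>0$ such that $\ga$ extends holomorphically to a neighborhood of $\overline{\bbS_{2h}}$, embeds $\overline{\bbS_{2h}}/T_\ga\bbZ$, and satisfies there $|\Re\ga|<R-2$ and $|\Im\ga|<\gep/4$. Let $\mathbf A$ be the space of bounded holomorphic $T_\ga$-periodic functions $\bbS_{2h}\to\bbC^d$ that are real on $\bbR$.

For $f\in\mathbf A$, the problem
\begin{equation}\label{eq:linper}
b'-D\bar F(\ga)b+w\ga'=f,\qquad b(0)\cdot\ga'(0)=0
\end{equation}
has a unique solution $(b,w)\in\mathbf A\times\bbR$, and $\|b\|_\infty+|w|\le C_0\|f\|_\infty$. On the real line this is the Fredholm alternative: since the multiplier $1$ is algebraically simple, $\ga'$ spans the kernel of $b\mapsto b'-D\bar F(\ga)b$ on periodic functions and is not in its range. The solution extends to the strip because the equation is linear, and Gr\"onwall's lemma on vertical segments gives the bound.

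We look for solutions of \eqref{eq:NF}, with $e=0$, of the form
\[
y^\gp_t=Y(\gp+\gd\omega t),\qquad m^\gp_t=\gamma(\gp+\gd\omega t),
\]
where $Y=\ga+b$, $\gamma=\ga+g$, $\omega=1/(1-w)$, and $(b,g,w)\in\mathbf A^2\times\bbR$ is small. The functions $\hat\cR(\gp)=\cR[m^\gp]_0$ and $\hat\cE(\gp)=\cE[m^\gp]_0$ belong to $\mathbf A$, since $\gp\mapsto m^\gp$ is holomorphic with values in $\cD(R,\gep)$. By shift invariance, \eqref{eq:NF} holds for all $\gp$ if $g=b+\gd\hat\cE$ and if $(b,w)$ solves \eqref{eq:linper} with
\[
f=(1-w)\big(\bar F(\ga+b-\gd\hat\cR)-\bar F(\ga)+K\hat\cE\big)-D\bar F(\ga)b .
\]
This function satisfies $\|f\|_\infty\le C_1(\eta+\|b\|_\infty^2+w^2)$.

Let $(\tilde b,\tilde w)$ be the solution of \eqref{eq:linper} for this $f$. For small $\gd$, the map $(b,g,w)\mapsto(\tilde b,\tilde b+\gd\hat\cE,\tilde w)$ preserves the convex set
\[
\big\{\|b\|_\infty+|w|\le2C_0C_1\eta,\quad\|g\|_\infty\le(2C_0C_1+1)\eta\big\}.
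\]
By Montel's theorem this set is compact for locally uniform convergence. The map is continuous for that topology. Indeed, along a convergent sequence the paths $m^\gp$ converge boundedly and locally uniformly, hence for $|\cdot|^\kappa_0$. So $\hat\cR$, $\hat\cE$ and $f$ converge boundedly and pointwise, hence locally uniformly. Any limit point of $(\tilde b,\tilde w)$ then solves the limiting problem \eqref{eq:linper}, whose solution is unique.

The Schauder-Tychonoff theorem gives a fixed point, for which
\begin{equation}\label{eq:close}
\|Y-\ga\|_\infty+\|\gamma-\ga\|_\infty+|\omega-1|\le C\eta .
\end{equation}
Set $\Gamma^\gd(\gp)=U[m^\gp]_0$, which is holomorphic and periodic. By Lemma~\ref{lem:NF}(2), $U[m^\gp]_t=\Gamma^\gd(\gp+\gd\omega t)$ solves \eqref{eq:PDE} with mean $m^\gp$, and $y[m^\gp]=y^\gp$. For real $\gp$ it is a limit in $\bM$ of probability densities, hence a probability density. Proposition~\ref{prop:red} gives $|m^\gp-a[m^\gp]|\le C\gd$, and then $\|\Gamma^\gd-\rho_\gamma\|\le C\gd$.

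By \eqref{eq:close} and Cauchy's inequalities, $Y$ and $\gamma$ are within $C\eta$ of $\ga$ in $C^1(\overline{\bbS_h})$. For small $\gd$ it follows that
\begin{equation}\label{eq:embed}
\gamma\text{ is injective on }\bbS_h/T_\ga\bbZ,\qquad c\le|\gamma'|\le\|\partial_\gp\Gamma^\gd\|\le C\quad\text{on }\bbS_h .
\end{equation}
In particular the period is minimal.
\end{proof}

\section{Proof of Theorem~\ref{th:Theta}}\label{sec:Theta}

We keep the notation of Section~\ref{sec:Gamma} and drop the index $\gd$. The solution and its asymptotic phase are obtained together, from one fixed point problem.

\begin{proof}[Proof of Theorem~\ref{th:Theta}]~\\
{\bf Step 1:} the equations. Fix $\gp_0\in\bbR$ and $\mu=\Gamma(\gp_0)+\nu$ with $\nu\in\bM_0$. The unknown is $\xi=(\psi,b,g)$, where $\psi\in\bbC$ and $b,g:[0,\infty)\to\bbC^d$ are continuous, with norm
\[
\|\xi\|=|\psi|+\sup_{t\ge0}e^{\gd\lambda t}(|b_t|+|g_t|).
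\]
For small $\xi$ put $\gp=\gp_0+\psi\in\bbS_h$ and
\[
m_t=m^{\gp_0}_t\quad(t<0),\qquad m_t=m^\gp_t+g_t,\quad y_t=y^\gp_t+b_t\quad(t\ge0).
\]
Then $m\in\cD(R,\gep)$, $U[m]_0=\Gamma(\gp_0)$ and $y[m]_0=Y(\gp_0)$. Let $e_t=\langle x,P^m_{0,t}\nu\rangle$. If $\gd\lambda\le\kappa$, then for $t\ge0$
\begin{equation}\label{eq:mem}
|m-m^\gp|^\kappa_t\le C\|\xi\|e^{-\gd\lambda t},\qquad|e_t|\le C\|\nu\|e^{-\kappa t}.
\end{equation}
Write $A_t=\omega D\bar F(\ga(\gp_0+\gd\omega t))$. By Lemma~\ref{lem:NF}(1), $m$ solves \eqref{eq:mean} provided that
\begin{equation}\label{eq:LP}
\dot b=\gd Ab+f,\qquad b_0+\psi\ga'(\gp_0)=q,\qquad g=b+\gd(\cE[m]-\cE[m^\gp])+e,
\end{equation}
where
\begin{align*}
q&=Y(\gp_0)-Y(\gp_0+\psi)+\psi\ga'(\gp_0),\\
f&=\gd\Big(\bar F(y^\gp+b-\gd\cR[m])-\bar F(y^\gp-\gd\cR[m^\gp])-Ab+K(\cE[m]-\cE[m^\gp])\Big)+Ke .
\end{align*}
Both arguments of $\bar F$ are within $C(\|\xi\|+\eta)$ of $\ga(\gp_0+\gd\omega t)$. Set $\Lambda=(\|\xi\|+\eta)\|\xi\|+\|\nu\|$. From \eqref{eq:close}, \eqref{eq:mem} and Proposition~\ref{prop:red} we obtain
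\begin{equation}\label{eq:fq}
|q|\le C\Lambda,\qquad|f_t|\le C\Lambda\big(\gd e^{-\gd\lambda t}+e^{-\kappa t}\big).
\end{equation}

\medskip\noindent
{\bf Step 2:} the fixed point. Let $\pi_{t,s}$ be the principal matrix solution of $\dot b=\gd Ab$, and let $\mathsf p_t$ be the Floquet projection onto the line spanned by $\ga'(\gp_0+\gd\omega t)$. Fix $\lambda'\in(\lambda,\lambda_\ga)$. By (H4) and $\omega\to1$, we have $|\pi_{t,s}\mathsf p_s|\le C$ for all $s,t$, and $|\pi_{t,s}(I-\mathsf p_s)|\le Ce^{-\gd\lambda'(t-s)}$ for $s\le t$. Define $\mathcal T_\nu\xi=(\tilde\psi,\tilde b,\tilde g)$ by
\begin{align*}
\tilde\psi\,\ga'(\gp_0)&=\mathsf p_0q+\int_0^\infty\pi_{0,s}\mathsf p_sf_s\dd s,\\
\tilde b_t&=\pi_{t,0}(I-\mathsf p_0)q+\int_0^t\pi_{t,s}(I-\mathsf p_s)f_s\dd s-\int_t^\infty\pi_{t,s}\mathsf p_sf_s\dd s,\\
\tilde g&=\tilde b+\gd(\cE[m]-\cE[m^\gp])+e .
\end{align*}
Fixed points solve \eqref{eq:LP}. The map is holomorphic in $(\xi,\nu)$. When $\gd\lambda'\le\kappa/2$, the bounds \eqref{eq:mem} and \eqref{eq:fq} give
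\[
\|\mathcal T_\nu\xi\|\le C_2\big((\|\xi\|+\eta)\|\xi\|+\|\nu\|\big),
\]
with $C_2$ independent of $\gd$ and $\gp_0$.

Choose $\ell>0$ so small that Step~1 applies for $\|\xi\|<3\ell$ and that $3C_2\ell\le1/16$. Take $\gd$ with $C_2\eta\le1/16$, and set $r=\ell/(16C_2)$. For $\|\nu\|<2r$, the map $\mathcal T_\nu$ sends the ball of radius $3\ell$ into the ball of radius $\ell/2$. By Cauchy's inequalities it is $\frac14$-Lipschitz on the closed ball of radius $\ell$. Its fixed point $\xi(\nu)$ is the uniform limit of the iterates of $0$. So it is holomorphic in $\nu$ and real for real $\nu$, and $\|\xi(\nu)\|\le2C_2\|\nu\|$.

The solution from $\mu$ is thus global and equals $U[m]_t+P^m_{0,t}\nu$. As $U$ has size $C$, we get from \eqref{eq:mem} and \eqref{eq:contract}
\begin{equation}\label{eq:local}
\|T^t\mu-\Gamma(\gp_0+\psi(\nu)+\gd\omega t)\|\le Ce^{-\gd\lambda t}\|\nu\|,\qquad|\psi(\nu)|\le C\|\nu\| .
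\end{equation}

\medskip\noindent
{\bf Step 3:} the isochron map. For a given $\mu$, at most one $\gp\in\bbS_h/T_\ga\bbZ$ satisfies $T^t\mu-\Gamma(\gp+\gd\omega t)\to0$. Indeed, if $\gp$ and $\gp'$ both do, the periodic function $\gamma(\gp+\cdot)-\gamma(\gp'+\cdot)$ tends to $0$. It therefore vanishes, and $\gp=\gp'$ by \eqref{eq:embed}.

Hence $\Theta(\mu)=\gp_0+\psi(\nu)$ does not depend on the choice of $\gp_0$, and $\Theta(T^t\mu)=\Theta(\mu)+\gd\omega t$. Taking $\Gamma(\gp_0)$ nearest to $\mu$ in \eqref{eq:local} gives \eqref{eq:stab}. As $\psi$ is bounded on the ball of radius $2r$, Cauchy's inequalities give the bounds on $D^n\Theta$ on the ball of radius $r$. This proves (1).

\medskip\noindent
{\bf Step 4:} the linearized flow. Differentiating $\Theta(\Gamma(\gp))=\gp$ shows that $\Pi^c_\gp$ is a projection. It is analytic in $\gp$ because $\Gamma$ and $\Theta$ are holomorphic. Differentiating $T^t\Gamma(\gp)=\Gamma(\gp+\gd\omega t)$ gives $\Phi_{\gp,t}\Gamma'(\gp)=\Gamma'(\gp+\gd\omega t)$. With \eqref{eq:embed} this yields the two-sided bound, and with the derivative of $\Theta\circ T^t=\Theta+\gd\omega t$ it yields the commutation. Finally, differentiating at $\nu=0$ in \eqref{eq:local} gives
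\[
\big\|\Phi_{\gp,t}\nu-D\Theta(\Gamma(\gp))[\nu]\,\Gamma'(\gp+\gd\omega t)\big\|\le Ce^{-\gd\lambda t}\|\nu\| .
\]
Applied to $\Pi^s_\gp\nu$, this is the last estimate.
\end{proof}

\section{Proof of Theorem~\ref{th:basin}}\label{sec:basin}

\begin{proof}[Proof of Theorem~\ref{th:basin}]
The set $\bigcup_{t>0}(T^t)^{-1}(\cW^\gd)$ is open in $\bM_1$, and its trace on $\cP_V$ is $\cB^\gd$. On this set define $\Theta^\gd(\mu)=\Theta^\gd(T^t\mu)-\gd\omega_\gd t$, which does not depend on $t$. The first part of the theorem now follows from Theorems~\ref{th:flow} and~\ref{th:Theta}.

For $\mu\in\cK$, let $z$ solve \eqref{eq:ODE} with $z(0)=\langle x,\mu\rangle$. We claim that for each fixed $\tau>0$,
\begin{equation}\label{eq:aver}
\sup_{\mu\in\cK}\|T^{\tau/\gd}\mu-\rho_{z(\tau)}\|\underset{\gd\to0}{\longrightarrow}0 .
\end{equation}
Apply Proposition~\ref{prop:red} with a new $R$, such that all these trajectories satisfy $|z|\le R-2$. Let $m$ be the mean of $T^t\mu$. Let $t_1$ be the minimum of $\tau/\gd$ and the first time at which $|m|=R-1$. The solution exists up to $t_1$ by Theorem~\ref{th:flow}. Extend $m$ from $[0,t_1]$ to $\bbR$ by its values at the endpoints. Then $a[m]_0=m_0$ and $U[m]_0=\rho_{m_0}+O(\gd)$. By Lemma~\ref{lem:NF}(1), $y=y[m]$ satisfies \eqref{eq:NF} on $[0,t_1]$, with
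\[
|e_t|\le Ce^{-\kappa t},\qquad e_t=\langle x,P^{\gd,m}_{0,t}(\mu-\rho_{m_0})\rangle+O(\gd).
\]
Now $\langle x,P^{0,m}_{0,t}(\mu-\rho_{m_0})\rangle=e^{-Kt}\langle x,\mu-\rho_{m_0}\rangle=0$. By Proposition~\ref{prop:lin}(2), $e\to0$ on bounded time intervals. Hence $\sup_t|e_t|+\int_0^\infty|e_t|\dd t\to0$, uniformly on $\cK$.

Since $y$ is bounded, $y_0=m_0+O(\gd)$ and $\dot y=\gd\bar F(y)+O(\gd\eta)+Ke$, Gr\"onwall's lemma gives $y_t-z(\gd t)\to0$ uniformly on $[0,t_1]$. The same then holds for $m$ and $a[m]$. So $t_1=\tau/\gd$ for small $\gd$. As $T^t\mu=\rho_{a[m]_t}+O(\gd+e^{-\kappa t})$, this proves \eqref{eq:aver}.

On compact subsets of $\cB^0$, $z(\tau)-\ga(\Theta^0(z(0))+\tau)\to0$ uniformly as $\tau\to\infty$. Given $r'\in(0,r)$, we can therefore fix $\tau$ such that, for all small $\gd$ and all $\mu\in\cK$,
\[
\big\|T^{\tau/\gd}\mu-\Gamma^\gd\big(\Theta^0(z(0))+\tau\big)\big\|<r' .
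\]
Thus $\mu\in\cB^\gd$. By \eqref{eq:local}, $\Theta^\gd(\mu)+\omega_\gd\tau$ is within $Cr'$ of $\Theta^0(z(0))+\tau$. It remains to let $\gd\to0$ and then $r'\to0$.
\end{proof}

\begin{rem}
The threshold $\lambda_\ga$ in Theorem~\ref{th:Theta} is optimal. Apply \eqref{eq:stab} to $\mu=\rho_z$ with $z$ near $\ga$, and let $\gd\to0$ using \eqref{eq:aver}. This shows that $\ga$ attracts at rate $\lambda$ for \eqref{eq:ODE}, so that $\lambda\le\lambda_\ga$.
\end{rem}

\section{Proof of Theorem~\ref{th:counter}}\label{sec:counter}

Both examples use the planar field $S(z)=(5-|z|^2)z+z^\perp$. Its average against the standard Gaussian law is $(1-|z|^2)z+z^\perp$, for which the unit circle is a linearly stable cycle.

\begin{proof}[Proof of (1)]
We place thin tubes far from the origin. They carry little $L^q$ norm, but they catch particles at a rate much larger than $\gd$ and push them in a fixed direction.

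Write $x=(z,w)\in\bbR^2\times\bbR$. Let $F_0$ equal $(S(z),-w)$ on a large ball and $0$ outside it. Then $\bar F_0$ satisfies (H4), with a cycle close to the unit circle. We take $F=F_0+H$ with $H$ locally bounded and $x\cdot H\le0$, so that (H2) holds with $\gd_*=1$. It\^o's formula for $|X|^2$ gives $L\ge1$, depending only on $F_0$, such that $u_t(|x|\le L)\ge1/2$ for every periodic solution in $\cP_V$ with $|m|\le2$ and $\gd\le1$.

For numbers $\gd_j\le\gep2^{-j}$, $j\ge1$, to be chosen, set
\[
r_j=\exp(-\gd_j^{-1/3}),\qquad A_j=r_j^{-2}\log^2r_j,\qquad w_j=L+10j,
\]
\[
D_j=\{|z|<2r_j,\ |w-w_j|<2\},\qquad H=-\sum_j\gd_j^{-1}(A_jz,1)\ind_{D_j}.
\]
For $q<2$, the $j$-th term has $L^q$ norm at most $C\gd_j^{-1}r_j^{2/q-1}\log^2r_j\le C_q\gd_j$. So $H\in L^q$. Taking $\gep$ small makes $\bar H$ small in $C^1$, so that $F$ satisfies (H4) with $|\ga|\le3/2$. We may also assume $r_j\le1/8$.

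Suppose that for $\gd=\gd_j$ there is a periodic solution $u$ with $|m|\le2$. Take the expectation of the last coordinate of \eqref{eq:McKean} over a period $T$. All terms of $H$ have the same sign in this coordinate, so
\begin{equation}\label{eq:upper}
\frac1T\int_0^Tu_t(D_j)\dd t\le\gd_j\|F_0\|_\infty .
\end{equation}
We show that, with $c_j>0$ independent of the sequence $(\gd_i)$,
\begin{equation}\label{eq:lower}
\int_t^{t+3}u_s(D_j)\dd s\ge c_j\gd_j^{2/3}\qquad\text{for all }t .
\end{equation}
This contradicts \eqref{eq:upper} once $\gd_j$ is chosen small enough.

The ball $\{|x|\le L\}$ and the set $\{\frac12\le|z|\le1,\ |w-w_j|\le1\}$ lie in a bounded connected open set that avoids $\{|z|\le\frac14,\ w\ge L+2\}$, and hence all the tubes. The drift there is bounded in terms of $j$ only. By Girsanov's theorem, the process goes from the first set to the second in unit time with probability at least $c_j$.

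In the box $O_j=\{|z|<2,\ |w-w_j|<2\}$, the drift is $(-A_jz\ind_{|z|<2r_j},0)$ plus a term bounded in terms of $j$ only. Consider first the process without this term. Then $w$ is a Brownian motion independent of $z$. The drift of $z$ points inward, so until it reaches $r_j$ the radius $|z|$ is dominated by that of a planar Brownian motion. The latter reaches $r_j$ within unit time, and before reaching $2$, with probability at least $c/|\log r_j|$. Indeed, before leaving the disc of radius $2$ and before time $1$, it spends an expected time at least $cr_j^2$ in the disc of radius $r_j$. Started on the boundary of that disc, it spends an expected time at most $Cr_j^2|\log r_j|$ there.

From $|z|=r_j$, the process $z$ stays in $\{|z|<2r_j\}$ for one more unit of time with probability at least $1/2$, if $\gep$ is small. This is because the fluctuations of an Ornstein-Uhlenbeck process of rate $A_j$ on a unit interval are of order $(A_j^{-1}\log A_j)^{1/2}=o(r_j)$. So, with probability at least $c\gd_j^{1/3}$, the modified process spends a unit of time in $D_j$ before time $2$ and before leaving $O_j$. By Girsanov's theorem and the Cauchy-Schwarz inequality, this event has probability at least $c_j\gd_j^{2/3}$ for the true process. The Markov property gives \eqref{eq:lower}.
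\end{proof}

The second example rests on a loss of Lipschitz dependence in degenerate equations, of the kind found by Hairer, Hutzenthaler and Jentzen \cite{HHJ}.

\begin{proof}[Proof of (2)]
Write $x=(z,w,y)\in\bbR^2\times\bbR\times\bbR^2$ and set
\[
F(x)=\big(S(z),\ -w,\ (w^4-4-w^8|y|^2)y\big).
\]
Then $x\cdot F\le\frac{25}4+\frac14$, so (H2) holds for any $\gd_*$. The averaged equation has the cycle $\{|z|=1,w=0,y=0\}$, with nontrivial Floquet exponents $-2,-1,-1,-1$.

Let $u$ be a periodic solution with $\bbE[z_t]$ not constant. Suppose that all global solutions starting in some neighborhood of its orbit converge weakly to this orbit.

\medskip\noindent
{\bf Step 1:} $y=0$ under $u_t$. Rotations $R_\theta$ of the variable $y$ map solutions to solutions. For small $\theta$, the periodic solution $R_\theta u$ converges to the orbit, so it lies in it: $R_\theta u_t=u_{t'}$ for some $t'$. The $z$-marginals at times $t$ and $t'$ then agree. These marginals solve a closed equation, to which the uniqueness in Theorem~\ref{th:flow} applies. So $t'-t$ is a period of this nonconstant curve, which leaves finitely many possibilities for $u_{t'}$. By continuity, $R_\theta u_t=u_t$ for small $\theta$, and thus $\bbE[y_t]=0$.

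By periodicity, $w$ is a centered stationary Ornstein-Uhlenbeck process of variance $1/(1+\gd)$. We have $|y_t|\le|y_0|\exp(-t+\gd\int_0^t(w_s^4-4)\dd s)$ and $\bbE[w_s^4]\le3$. By the ergodic theorem $y_t\to0$ almost surely, and by periodicity $y_t=0$.

\medskip\noindent
{\bf Step 2:} instability. Keep the process $(z,w)$ and look for a solution with $y=(v,0)$, where $v_0\in(0,1)$ is deterministic and arbitrarily small:
\[
\dot v=(\gd w^4-1-4\gd)v-\gd w^8v^3+n_t,\qquad n_t=\bbE[v_t].
\]
For a given $n$ with values in $[0,1]$, the solution $v$ stays in $(0,1]$ and increases with $n$. Monotone iteration from $n=0$ therefore gives a global solution, with $n$ continuous and positive.

For large $L$ set $\ell=e^{-\gd L^4/4}$ and $v_*=1/(8L^2)$. We claim that $n\ge\ell$ on $[t,t+1]$ implies $n\ge\ell$ on $[t+1,t+2]$. By the Cameron-Martin formula for the constant shift $3L/2$, the event that $L\le w\le2L$ on $[t,t+2]$ has probability at least $e^{-CL^2}$. On this event, whenever $v\le v_*$ we have $w^4v^2\le1/4$, and so
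\[
\dot v\ge\tfrac12\gd L^4v+n .
\]
Hence $v\ge\min(v_*,\frac12\ell e^{\gd L^4/4})=v_*$ on $[t+1,t+2]$. On that interval $n\ge v_*e^{-CL^2}\ge\ell$, which proves the claim.

For $L$ large we have $n\ge\ell$ on $[0,1]$, and then at all times by induction. Since $0\le v\le1$, the law of $y_t$ does not converge weakly to the Dirac mass at $0$. This contradicts Step~1 and the assumed attraction.
\end{proof}

\appendix

\section{The equation with prescribed mean}\label{app}

We assume (H1), (H2) and $\gd\le\gd_*$, and set $G=(\sqrt2\gs)^{-1}F$ and $J=(\sqrt2\gs)^{-1}K$. The Dirac mass at $x$ is denoted by $\dirac_x$.

\begin{lemma}\label{lem:SDE}
Let $m$ be real with $|m|\le R$. For any initial law, \eqref{eq:lin} has a unique solution in law, and it is Markov. On $[0,t]$ its law has density
\[
Z_t=\exp\Big(\gd\int_0^tG(X_s)\cdot\mathrm dB_s-\frac{\gd^2}2\int_0^t|G(X_s)|^2\dd s\Big)
\]
with respect to the law for $\gd=0$. For stopping times $\tau\le t$, with $C=C(R)$,
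\begin{equation}\label{eq:moment}
\bbE[V(X_t)^2\,|\,\mathcal F_\tau]\le Ce^{-c_*(t-\tau)}V(X_\tau)^2+C .
\end{equation}
Moreover, uniformly in $m$ and for $x$ in bounded sets,
\begin{equation}\label{eq:near}
\|P^{\gd,m}_{0,t}\dirac_x-P^{0,m}_{0,t}\dirac_x\|\to0
\end{equation}
as $t\to0$, and also as $\gd\to0$ uniformly for bounded $t$.
\end{lemma}

\begin{proof}
Let $L$ exceed the values of $V$ on the ball excluded in (H2). Let $\chi>0$ be smooth, nondecreasing, constant on $[0,L]$ and equal to the identity near infinity. The function $W=\chi(V)^2$ is comparable to $V^2$. The quantity $(\gd F-Kx)\cdot\nabla W$ is nonpositive everywhere, and at most $-2c_*W$ for large $x$. The other terms of the generator $\mathcal L_t$ of \eqref{eq:lin}, applied to $W$, are locally bounded and $o(W)$. Hence
\begin{equation}\label{eq:Lyap}
\mathcal L_tW\le-c_*W+C .
\end{equation}

Let $\bbP$ be the law for $\gd=0$. We may assume $p<\infty$. Over a time $s\le1$, the transition density of this Gaussian process has norm at most $Cs^{-d/p}$ in the dual of $L^{p/2}$. So, uniformly in the starting time and point,
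\begin{equation}\label{eq:Kato}
\bbE\int_0^t|G(X_s)|^2\ind_{|X_s|\le n}\dd s\le C_nt^{1-d/p},\qquad t\le1 .
\end{equation}
By Khasminskii's lemma, this integral has exponential moments of all orders on any bounded interval. Let $\tau_n$ be the exit time from the ball of radius $n$. By Novikov's criterion, $Z_{t\wedge\tau_n}\bbP$ is a probability, under which $X$ solves \eqref{eq:lin} up to $t\wedge\tau_n$. By \eqref{eq:Lyap}, for a fixed starting point, its probability of $\{\tau_n\le t\}$ tends to $0$. Thus $\bbE[Z_t]\ge\bbE[Z_{t\wedge\tau_n};\tau_n>t]\to1$, and $Z$ is a martingale.

Girsanov's theorem now gives a solution, which is Markov because $Z$ is multiplicative. Weak solutions of an equation with additive nondegenerate noise, whose drift is almost surely square integrable along the path, are unique in law \cite[Proposition~5.3.10]{KS}. The bound \eqref{eq:moment} follows from \eqref{eq:Lyap} by It\^o's formula and Fatou's lemma.

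The left side of \eqref{eq:near} is at most
\[
\bbE[V(X_t)|Z_t-1|]\le\bbE[V(X_t)^2(Z_t+1)]^{1/2}\,\bbE[|Z_t-1|]^{1/2}\le CV(x)\,\bbE[(1-Z_t)_+]^{1/2}.
\]
In both limits $\gd^2\int_0^t|G(X_s)|^2\dd s\to0$ in probability, uniformly, by \eqref{eq:Kato} and the tightness of $\sup_{s\le t}|X_s|$. So $Z_t\to1$ in probability, uniformly, which proves \eqref{eq:near}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]~\\
\textit{Proof of (1).} For $g\in L^2((s,t);\bbC^d)$ let
\[
\cZ^g=\exp\Big(\int_s^tJg_v\cdot\mathrm dB_v-\frac12\int_s^tJg_v\cdot Jg_v\dd v\Big),
\]
where the dot product is bilinear. The map $g\mapsto\cZ^g$ is entire with values in $L^2$ of Wiener space, and $\bbE|\cZ^g|^2=\exp(\|Jg\|^2_{L^2})$. For real bounded $m$ and $g$, Girsanov's theorem and uniqueness give
\begin{equation}\label{eq:CM}
\langle f,P^{m+g}_{s,t}\mu\rangle=\int\bbE^{\gd,m}_{s,x}\big[f(X_t)\cZ^g\big]\,\mu(\mathrm dx),
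\end{equation}
where $\bbE^{\gd,m}_{s,x}$ refers to \eqref{eq:lin} started from $x$ at time $s$ and driven by $B$.

We use \eqref{eq:CM} with $m=0$ to define $P^g_{s,t}$ for all $g$. By \eqref{eq:moment}, for $|f|\le V$ the right side is a linear function of $\cZ^g$, bounded by $C\|\mu\|\|\cZ^g\|_{L^2}$. This gives holomorphy and the uniform bounds. Conservation of mass, the composition rule and \eqref{eq:CM} for complex $g$ follow by analytic continuation. The mean is continuous in $t$ because $X_t\cZ^g$ is pathwise continuous in $t$ and locally bounded in $L^{3/2}$ by $CV(x)$.

\medskip\noindent
\textit{Proof of (2).} The left side of \eqref{eq:near} is at most $CV(x)$, and $V$ is uniformly integrable over $\cK$. It suffices to integrate \eqref{eq:near} against $\mu$.

\medskip\noindent
\textit{Proof of (3).} For $s\in(0,t)$, the map $x\mapsto P^{\gd,m}_{s,t}P^{0,m}_{0,s}\dirac_x$ is continuous with values in $\bM$. By \eqref{eq:near} it converges locally uniformly to $x\mapsto P^{\gd,m}_{0,t}\dirac_x$ as $s\to0$. The latter map is therefore continuous, with norm at most $CV(x)$. The claim follows from Skorokhod's representation and uniform integrability of $V$.

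\medskip\noindent
\textit{Proof of (4).} Let $m$ be real with $|m|\le R$. We claim that for some $T$ and all small $\gd$,
\begin{equation}\label{eq:Harris}
\|P^m_{0,T}(\dirac_x-\dirac_y)\|\le\tfrac14(V(x)+V(y))\qquad\text{for all }x,y .
\end{equation}
By \eqref{eq:moment}, $\|P^m_{0,T}\dirac_x\|\le C_1(e^{-c_*T/2}V(x)+1)$. This gives \eqref{eq:Harris} when $V(x)+V(y)\ge16C_1$, provided $C_1e^{-c_*T/2}\le1/8$. The other pairs $(x,y)$ form a bounded set. For $\gd=0$ the two laws are Gaussian, with the same covariance and with bounded means that differ by $e^{-KT}(x-y)$. Their distance is thus at most $1/8$ for large $T$. With $T$ fixed, \eqref{eq:near} gives \eqref{eq:Harris} for small $\gd$.

A nonzero real $\nu\in\bM_0$ equals $\nu_+(\bbR^d)^{-1}\iint(\dirac_x-\dirac_y)\nu_+(\mathrm dx)\nu_-(\mathrm dy)$, so $\|P^m_{0,T}\nu\|\le\frac14\|\nu\|$. Splitting into real and imaginary parts, we see that $P^m_{0,T}$ has norm at most $1/2$ on $\bM_0$. By (1), this norm is at most $3/4$ for $m\in\cD(R,\gep)$ and $\gep$ small. Iterating over intervals of length $T$ gives \eqref{eq:contract}.
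\end{proof}

\end{document}
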